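\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{bm}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Quark spins, sea asymmetries and the minimal penta-quark content of the proton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The claim that the proton needs about 30\% penta-quark components rests on particular five-quark configurations. I replace it by lower bounds that hold for every constituent wave function of spin 1/2, with any orbital angular momenta and with nonrelativistic, Dirac or Melosh-rotated spins. The sea flavor asymmetry and the measured quark spins require $(29\pm10)\%$, where the asymmetry alone requires 12\%. An explicit wave function attains the central value, so this is the exact minimum. The polarized sea asymmetry raises the bound to $(47\pm14)\%$, and a second explicit wave function reproduces all five inputs with 52\%. For models with more than one $q\bar q$ pair, the same bounds hold for the mean number of pairs.
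\end{abstract}

\section{Penta-quark components in the proton: from estimates to bounds}

Deep inelastic scattering and Drell-Yan experiments have shown that the proton contains more $\bar d$ than $\bar u$, with an excess of $0.118\pm0.012$~\cite{E866}. If the wave function holds at most one $q\bar q$ pair, the penta-quark probability is therefore at least 12\%. In a recent review, Zou~\cite{Zou} argued that about 30\% is needed once strangeness and quark spin are also considered, and took this as a main reason to unquench the quark model. The supporting calculations~\cite{ZouRiska,AnRiskaZou} use an S-wave three-quark state and selected P-wave five-quark states.

Other wave functions give other numbers. An intrinsic-sea analysis gives around 40\%~\cite{ChangPeng}, an extended chiral quark model 30--50\%~\cite{Wang}, and a recent light-front calculation with 27 five-quark states 22\%~\cite{He}. These are model values, and none of them says how small the probability can be. Ordinary helicity positivity is independent of the wave function, but with the inputs of Ref.~\cite{Zou} it raises 12\% only to 16\%. Here we minimize over all wave functions.

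Let $u,\bar u,\dots$ be the mean numbers of constituents, so that $u=2+\bar u$, $d=1+\bar d$ and $s=\bar s$. Let $\Delta q$ be the polarization of flavor $q$ summed over quarks and antiquarks, and $\Delta\bar q$ its antiquark part. We write
\be
A=\bar d-\bar u,\qquad B=\Delta\bar u-\Delta\bar d,\qquad N=\bar u+\bar d,\qquad P=N+\bar s .
\ee
Thus $P$ is the mean number of pairs. In the Fock space $qqq+qqqq\bar q$ of Refs.~\cite{Zou,ZouRiska,AnRiskaZou,ChangPeng,Wang,He} it is the penta-quark probability. For the class of constituent models defined in Sec.~2 we prove three results.

\medskip
{\bf A. The exact minimum from the flavor asymmetry and the quark spins}

Every wave function obeys
\be\label{resA}
P\;\ge\;\max\{A,\,-3\Delta d-1-A\}-\tfrac32\Delta s .
\ee
Equality is attained throughout a region of $(A,\Delta u,\Delta d,\Delta s)$, given in Eq.~(\ref{region}), that contains the measured values.

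\medskip
{\bf B. The exact minimum from the two sea asymmetries}

Every wave function obeys
\be\label{resB}
P\;\ge\;N\;\ge\;3B .
\ee
For given $A$ and $B$ with $-B\le A\le 3B\le1$, equality is attained.

\medskip
{\bf C. The joint bound}

Every wave function obeys
\be\label{resC}
P\;\ge\;3B-2A-3\Delta d-1-\tfrac32\Delta s .
\ee
For the central experimental values of $A,B,\Delta u,\Delta d,\Delta s$, the true minimum lies between 0.47 and 0.52.

\medskip
Table~\ref{tab:data} gives the numbers. The quark spins are taken either from polarized deep inelastic scattering (DIS) with hyperon decays~\cite{Aidala}, or from lattice QCD~\cite{ETMC}. For the antiquarks we use $\Delta\bar u=0.044(17)$ and $\Delta\bar d=-0.056(24)$, from a global fit that includes $W$ production at RHIC~\cite{JAM}. These give $B=0.100(29)$.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc|ccc}
\hline
 & $\Delta u$ & $\Delta d$ & $\Delta s$ & Eq.~(\ref{resA}) & Eq.~(\ref{resB}) & Eq.~(\ref{resC})\\
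\hline
DIS & $0.84(2)$ & $-0.43(2)$ & $-0.08(2)$ & $0.29(10)$ & $0.30(9)$ & $0.47(14)$\\
Lattice & $0.862(16)$ & $-0.424(16)$ & $-0.046(8)$ & $0.22(6)$ & $0.30(9)$ & $0.41(11)$\\
\hline
\end{tabular}
\caption{Inputs and lower bounds on $P$. The errors of $\Delta d$ and $\Delta s$ are treated as fully correlated, and all others as independent.}
\label{tab:data}
\end{table}

The bounds follow from the fact that no species of constituent can have a mean polarization below $-1/3$. Two earlier results are close to this. Di Salvo~\cite{DiSalvo} obtained such a limit for valence quarks, by combining positivity with an inequality between helicity and transversity, and used it to constrain the sea polarization. Pobylitsa and Polyakov~\cite{PP} obtained $\bar u+\bar d\ge3|\Delta\bar u-\Delta\bar d|$ in the limit of infinitely many colors. The number $-1/3$ is also the familiar limit on isotropic spin transfer, and the auxiliary spin used below is a standard device for positivity constraints~\cite{Artru}. What is added here is the limit for all constituents and orbital structures with three colors, its Melosh form, the bounds on $P$, and the states that attain them.

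\section{Constituent spins in a spin-1/2 baryon}

We consider all models with the following three properties.
\begin{enumerate}
\item[(i)] Each Fock component of the proton at rest has $J=1/2$ under the rotations of the momenta and spins of its constituents.
\item[(ii)] The proton and the neutron form an isospin doublet.
\item[(iii)] $\Delta q$ and $\Delta\bar q$ are sums of one-body operators over the constituents. The operator is $\sigma^z$ for nonrelativistic quarks, $\Sigma^z$ for quarks in Dirac orbitals, or the Melosh-rotated $\sigma^z$~\cite{Melosh,Ma} in a light-front constituent model.
\end{enumerate}
Nothing is assumed about the Hamiltonian, the pair creation mechanism, SU(6) symmetry, or the number of pairs and gluons.

Select a class of quarks or antiquarks by any condition on flavor or isospin. Let $n_c$ be its mean number and $\Delta_c$ its total polarization. We show that
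\be\label{rule}
-\tfrac13\,n_c\;\le\;\Delta_c\;\le\;n_c .
\ee
The upper limit holds because each one-body operator has norm at most one. For the lower limit, introduce an auxiliary spin 1/2, labeled 0, and couple it to the proton to form a singlet,
\be
|\Omega\rangle=\tfrac1{\sqrt2}\big(|\!\downarrow\rangle_0|p\!\uparrow\rangle-|\!\uparrow\rangle_0|p\!\downarrow\rangle\big).
\ee
For any operator $O$ acting on the proton,
\be
\tfrac12\big(\langle O\rangle_\uparrow-\langle O\rangle_\downarrow\big)=-\langle\Omega|\sigma_0^zO|\Omega\rangle .
\ee

\medskip
{\bf A. Nonrelativistic and Dirac spins}

Let $p_i=(1-\bm\sigma_0\cdot\bm\sigma_i)/4$ be the projector on the spin singlet of 0 and constituent $i$. Since $\Omega$ is rotationally invariant,
\be\label{proj}
\Delta_c=-\tfrac13\Big\langle\sum_{i\in c}\bm\sigma_0\cdot\bm\sigma_i\Big\rangle
=-\tfrac13n_c+\tfrac43\Big\langle\sum_{i\in c}p_i\Big\rangle .
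\ee
This gives Eq.~(\ref{rule}), because $p_i\ge0$. The Dirac spin matrices are $\bm\Sigma=\mathrm{diag}(\bm\sigma,\bm\sigma)$ and rotate as a vector, so the same proof applies to them.

\medskip
{\bf B. Melosh-rotated spins}

Consider a constituent of mass $m$ and rest-frame momentum $\bm k$ at polar angle $\vartheta$. Put $\sinh y=|\bm k|/m$ and $v=\tanh y$. Its light-front helicity operator is $\bm\sigma\cdot\bm n$, where $\bm n$ is the $z$ axis turned towards $\bm k$ by the angle $\theta$ with $\tan(\theta/2)=k_\perp/(m+E+k_z)$. The remaining angle $\vartheta'=\vartheta-\theta$ between $\bm n$ and $\bm k$ obeys $\tan(\vartheta'/2)=e^{-y}\tan(\vartheta/2)$. Equivalently,
\be
\cos\vartheta'=\frac{\cos\vartheta+v}{1+v\cos\vartheta},\qquad
\sin\vartheta'=\frac{\sqrt{1-v^2}\,\sin\vartheta}{1+v\cos\vartheta}.
\ee

In $\Omega$ the direction of $\bm k$ is uniformly distributed. At fixed $\bm k$, the density matrix of spin 0 and the constituent spin is invariant under rotations about $\hat{\bm k}$. Hence
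\be
-\langle\sigma_0^\alpha\sigma^\beta\rangle=c_\parallel\hat k^\alpha\hat k^\beta+c_\perp(\delta^{\alpha\beta}-\hat k^\alpha\hat k^\beta)+c'\epsilon^{\alpha\beta\gamma}\hat k^\gamma ,
\ee
with coefficients that depend only on $|\bm k|$. The $c'$ term does not contribute to the helicity, since $\hat{\bm z}$, $\bm n$ and $\bm k$ lie in one plane. The polarization at fixed $\bm k$ is then $c_\parallel\cos\vartheta\cos\vartheta'+c_\perp\sin\vartheta\sin\vartheta'$. Its average over directions is $ac_\parallel+bc_\perp$, where
\be
a=\frac{y\cosh y-\sinh y}{\sinh^3y}\ge0,\qquad b=\frac{\sinh y\cosh y-y}{\sinh^3y}.
\ee

Let $t_1$ be the probability that the two spins form a singlet. Let $t_2$ and $t_3$ be the probabilities of a triplet with projection $0$ and $\pm1$ along $\bm k$. Then $c_\parallel=t_1+t_2-t_3$ and $c_\perp=t_1-t_2$, so that
\be\label{convex}
ac_\parallel+bc_\perp=(a+b)\,t_1-(b-a)\,t_2-a\,t_3 .
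\ee
Define
\be
\rho(y)=3(b-a)=\frac{3(\sinh y-y)}{\sinh y\,(\cosh y-1)} .
\ee
The Taylor series
\be
(b-2a)\sinh^3y=\sum_{n\ge2}\frac{(4^n-4n)\,y^{2n+1}}{(2n+1)!},\qquad
(1-\rho)\sinh y\,(\cosh y-1)=\sum_{n\ge2}\frac{(4^n-4)\,y^{2n+1}}{(2n+1)!}
\ee
have positive terms, so $a\le b-a=\rho/3\le1/3$. The expression (\ref{convex}) is therefore at least $-\rho/3$. If $\rho_c\le1$ denotes the mean of $\rho$ over the class, we obtain
\be\label{melosh}
\Delta_c\ge-\tfrac13\,\rho_c\,n_c ,
\ee
which implies Eq.~(\ref{rule}).

\section{The smallest penta-quark component}

Apply Eq.~(\ref{rule}) to all constituents of down flavor, and then to all of strange flavor. Since $d+\bar d=1+N+A$,
\be\label{ds}
\Delta d\ge-\tfrac13(1+N+A),\qquad \Delta s\ge-\tfrac23\,\bar s .
\ee
Together with $N\ge A$, this proves Eq.~(\ref{resA}).

It remains to show that the bound can be reached. Equality in Eq.~(\ref{ds}) needs every down and strange constituent at its extreme polarization. This must be compatible with isospin, color, the Pauli principle and a large positive $\Delta u$. We construct such a state with nonrelativistic spins.

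\medskip
{\bf A. Reduction to spin and isospin}

Give the auxiliary particle isospin 1/2, and let $\Omega$ be an isospin singlet as well. Let $r_i$ project on the isospin singlet of 0 and a light constituent $i$. As in Eq.~(\ref{proj}), the operator $\tau_i^3$ in the proton is represented in $\Omega$ by $\frac43r_i-\frac13$. The flavor projectors become
\be\label{flavor}
u\ \text{or}\ \bar d:\quad \tfrac13(1+2r_i),\qquad\qquad d\ \text{or}\ \bar u:\quad \tfrac23(1-r_i).
\ee
In a five-quark component we label the antiquark 5. Define
\be
M=\sum_i\langle p_ir_i\rangle,\quad K=\sum_i\langle p_i(1-r_i)\rangle,\quad W_0=\langle p_5r_5\rangle,\quad W_1=\langle p_5(1-r_5)\rangle .
\ee
From here on, sums over $i$ run over the light quarks, and terms containing $r_5$ occur only in components with a light antiquark. Equations (\ref{proj}) and (\ref{flavor}) give
\be\label{master}
\begin{aligned}
\Delta u&=-\tfrac13(2+N-A)+\tfrac43\big(M+\tfrac13K+\tfrac23W_1\big),&\qquad A&=\tfrac43\langle r_5\rangle-\tfrac13N,\\
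\Delta d&=-\tfrac13(1+N+A)+\tfrac43\big(\tfrac23K+W_0+\tfrac13W_1\big),& B&=\tfrac13A+\tfrac49W_1-\tfrac43W_0 .
\end{aligned}
\ee

Let $\psi$ be any spin-isospin multiplet of particle 0 and three or five constituents, with total isospin zero and total spin $L\ge1$. There is an allowed proton component with the same values of the quantities (\ref{master}).

To build it, couple $\psi$ to an orbital function of angular momentum $L$ so that the total is zero, and multiply by a color singlet. The functions $Y_L(\hat{\bm k}_1)$ and $[Y_L(\hat{\bm k}_1)\otimes Y_1(\hat{\bm k}_2)]_L$ have opposite parities, so one of them gives a positive-parity proton. Multiply it by a function of the $|\bm k_j|$ that is supported where the quark momenta are strictly ordered in magnitude. Finally, antisymmetrize in the light quarks.

The permuted terms have disjoint supports. They neither cancel nor interfere in operators that are diagonal in the momenta, which include all those in Eq.~(\ref{master}). The result is a singlet under rotations and isospin, so it has the form $\Omega$ for a state with $J=I=1/2$. Different components can be placed in disjoint ranges of $\sum_j\bm k_j^2$. Their contributions then add with their probabilities.

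\medskip
{\bf B. Six components}

We use the components of Table~\ref{tab:states}. Component I is the SU(6) proton. In II and IV all spins of $\psi$ are parallel, so every $p_j$ vanishes. In IV we also take the four quarks in isospin zero, so that $r_5=1$. In III the three quark spins are coupled to 3/2 and multiplied by an isospin singlet. Then $\langle p_i\rangle=2/3$ and $\sum_ir_i=3/2$, which gives $M=K=1$.

\begin{table}[h]
\centering
\begin{tabular}{c|lc|cccc}
\hline
 & content & $L$ & $A$ & $\Delta u$ & $\Delta d$ & $\Delta s$\\
\hline
I & $uud$ & 0 & 0 & $4/3$ & $-1/3$ & 0\\
II & $uud$ & 2 & 0 & $-2/3$ & $-1/3$ & 0\\
III & $uud$ & 1 & 0 & $10/9$ & $5/9$ & 0\\
IV & $uudd\bar d$ & 3 & 1 & $-2/3$ & $-1$ & 0\\
V & $uudd\bar d,\ uudu\bar u$ & 2 & $1/6$ & $1/18$ & $-13/18$ & 0\\
VI & $uuds\bar s$ & 2 & 0 & $2/9$ & $-1/3$ & $-2/3$\\
\hline
\end{tabular}
\caption{Normalized components used to attain Eq.~(\ref{resA}).}
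\label{tab:states}
\end{table}

For V and VI, let $\eta$ be a normalized isospin singlet of particle 0 and the light constituents, with $\sum_ir_i\eta=\kappa\eta$. For V we take the four quarks in isospin one, which gives $\kappa=2$ and $r_5\eta=0$. For VI there are three light quarks and $\kappa=3/2$. Let $|j\rangle$ be the state of the six spins in which only spin $j$ points down, and set
\be
\psi=\sum_i|i\rangle\otimes r_i\eta-\frac\kappa6\sum_{j=0}^5|j\rangle\otimes\eta ,\qquad \|\psi\|^2=\kappa-\frac{\kappa^2}6 .
\ee
The six isospin coefficients add up to zero. The total spin raising operator therefore annihilates $\psi$, and $L=2$.

For a light quark,
\be
p_i\psi=\tfrac12\big(|i\rangle-|0\rangle\big)\otimes r_i\eta ,
\ee
while $p_j\psi=0$ for the antiquark and for the strange quark. Hence $K=W_0=W_1=0$ and $M=3/(6-\kappa)$. For V, the identity $r_ir_5r_i=r_i/4$ gives $\langle r_5\rangle=3/8$, and so $A=1/6$. Equations (\ref{proj}) and (\ref{master}) now give all the entries of Table~\ref{tab:states}.

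\medskip
{\bf C. A state that attains the bound}

Given data with $A\ge0$ and $\Delta s\le0$, choose
\be
N=\max\{A,-3\Delta d-1-A\},\qquad \bar s=-\tfrac32\Delta s,\qquad \epsilon=\Delta d+\tfrac13(1+N+A)\ge0 ,
\ee
and assign the probabilities
\be
w_{\rm III}=\tfrac98\epsilon,\qquad w_{\rm IV}=\tfrac15(6A-N),\qquad w_{\rm V}=\tfrac65(N-A),\qquad w_{\rm VI}=\bar s .
\ee
Share the remainder $w=1-N-\bar s-\frac98\epsilon$ between I and II. By Table~\ref{tab:states}, the state has the prescribed $A$, $\Delta d$ and $\Delta s$, and
\be
\Delta u=U-2w_{\rm II},\qquad U=\tfrac43-\tfrac{17}{15}N-\tfrac{13}{15}A-\tfrac{10}9\bar s-\tfrac14\epsilon .
\ee
Equation (\ref{resA}) is therefore the exact minimum whenever
\be\label{region}
N\le6A,\qquad w\ge0,\qquad U-2w\le\Delta u\le U .
\ee

The DIS values give $N=0.172$, $\bar s=0.120$, $\epsilon=0$ and $U=0.903$. They are reproduced by
\be
(w_{\rm I},\dots,w_{\rm VI})=(0.677,\ 0.031,\ 0,\ 0.107,\ 0.065,\ 0.120),
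\ee
for which $P=0.292$. The lattice values give $N=0.154$, $\bar s=0.069$ and $U=0.980$, and they also satisfy Eq.~(\ref{region}). This completes the proof of result A.

\section{Polarized antiquarks}

{\bf A. The allowed region of the light sea}

Divide the light antiquarks into two classes, according to whether they form an isospin singlet or a triplet with particle 0. By Eq.~(\ref{flavor}), the mean numbers and polarizations of the two classes are
\be
n_0=\tfrac14(N+3A),\quad \Delta_0=\Delta\bar d-\tfrac12\Delta\bar u;\qquad
n_1=\tfrac34(N-A),\quad \Delta_1=\tfrac32\Delta\bar u .
\ee
This holds for any number of pairs. The isospin projectors commute with spins, momenta and rotations, so Eq.~(\ref{rule}) applies to each class. It gives
\begin{align}
N&\ge6\Delta\bar u-12\Delta\bar d-3A, & N&\ge4\Delta\bar d-2\Delta\bar u-3A,\label{t0}\\
N&\ge A+2\Delta\bar u, & N&\ge A-6\Delta\bar u.\label{t1}
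\end{align}
One quarter of the first inequality in (\ref{t0}), added to three quarters of the first in (\ref{t1}), gives $N\ge3B$.

For $N\le1$ there are no further constraints on $(N,A,\Delta\bar u,\Delta\bar d)$. Indeed, the pair $(0,5)$ can be put in any of the four eigenspaces $p_5,r_5\in\{0,1\}$, with the four quarks completing it to $L=1$ and isospin zero. The four observables determine the probabilities of these four components linearly. Inequalities (\ref{t0}) and (\ref{t1}) say exactly that the probabilities are non-negative.

The components $(p_5,r_5)=(0,1)$ and $(1,0)$ have $(A,B)=(1,\frac13)$ and $(-\frac13,\frac13)$. Their mixtures have $N=3B$ and cover the range $-B\le A\le3B$. This proves result B.

\medskip
{\bf B. Quarks and antiquarks together}

Apply Eq.~(\ref{rule}) to the $d$ quarks without the antiquarks. This gives $\Delta d-\Delta\bar d\ge-\frac13(1+\bar d)$, or
\be
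N\ge6\Delta\bar d-6\Delta d-2-A .
\ee
The average of this inequality and the first one in (\ref{t0}) is $N\ge3B-2A-3\Delta d-1$. Adding the bound (\ref{ds}) on $\bar s$ proves Eq.~(\ref{resC}). Its value for the central DIS inputs is 0.474.

\medskip
{\bf C. A state close to the joint bound}

Take $L=1$ and four light quarks that are totally symmetric in spin-isospin. There are three such states. In $e_1$ the quarks have $S=I=0$. In $e_2$ and $e_3$ they have $S=I=1$, and their spin is coupled with spin 0 to $1/2$ and $3/2$, respectively. In this basis
\be\label{diag}
\sum_ip_i=\mathrm{diag}(1,2,\tfrac12),\qquad \sum_ir_i=\mathrm{diag}(1,2,2),\qquad r_5=\mathrm{diag}(1,0,0).
\ee
We take $\psi=x_1e_1+x_2e_2+x_3e_3$ with real amplitudes and $x_1^2+x_2^2+x_3^2=N$.

The operator $X=\sum_i(1-2p_i)(1-2r_i)$ is the sum of the spin-isospin exchanges of particle 0 with the four quarks. It equals 4 on the totally symmetric five-particle representation $[5]$, and $-1$ on $[41]$. The representation $[5]$ contains isospin 1/2 once, and only with spin 1/2. Hence $X+1$ is five times the projector on one vector in the plane of $e_1$ and $e_2$. In $e_1$ each exchange has mean value 1/4, so $\langle e_1|X|e_1\rangle=1$. With a suitable phase of $e_2$,
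\be\label{X}
\langle X\rangle=(\sqrt2\,x_1+\sqrt3\,x_2)^2-N .
\ee

The projector $p_5$ annihilates $e_1$ and has rank one on the plane of $e_2$ and $e_3$. In $e_2$ the projection theorem gives $\langle\bm\sigma_0\cdot\bm\sigma_5\rangle=-1/3$, so $\langle e_2|p_5|e_2\rangle=1/3$. This fixes $p_5$ once the phase of $e_3$ is chosen. Together with Eqs.~(\ref{diag}) and (\ref{X}), we find $W_0=0$ and
\be
W_1=\tfrac13(x_2+\sqrt2\,x_3)^2,\quad M=\tfrac14(x_1+\sqrt6\,x_2)^2,\quad K=\tfrac14(\sqrt3\,x_1-\sqrt2\,x_2)^2+\tfrac12x_3^2 .
\ee

The conditions $N=0.40$, $A=0.118$ and $B=0.100$ are solved by
\be
(x_1,x_2,x_3)=(0.4342,\ 0.4369,\ 0.1435).
\ee
Then $W_1=0.1365$, $M=0.5658$ and $K=0.0148$. This component contributes $0.522$ to $\Delta u$ and $-0.232$ to $\Delta d$. We complete the proton with
\be
w_{\rm I}=0.304,\qquad w_{\rm II}=0.174,\qquad w_{\rm III}=0.002,\qquad w_{\rm VI}=0.120 .
\ee
The totals are $\Delta u=0.84$, $\Delta d=-0.43$ and $\Delta s=-0.08$, with $P=0.52$. This completes the proof of result C.

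\section{Unquenched quark models}

{\bf A. Consequences}

A quenched model in our class has $\Delta d\ge-1/3$, whatever its configuration mixing and gluon content. Both determinations in Table~\ref{tab:data} lie below this limit by more than four times their quoted errors.

A pure pion cloud does not close the gap. Consider a three-quark core with any number of pions that do not contribute to $\Delta q$. Charge conservation puts $1+A$ down quarks in the core on average. Equation (\ref{rule}) then gives $\Delta d\ge-(1+A)/3=-0.373(4)$ for all couplings and form factors.

The Melosh rotation lowers $\Delta u$ and is often invoked to explain the small quark spin~\cite{Ma}. It nevertheless raises the bound on $P$. From Eq.~(\ref{melosh}),
\be
P\ge-\frac{3\Delta d}{\rho_d}-1-A-\frac{3\Delta s}{2\rho_s}.
\ee
For $\rho_d=\rho_s=0.86$, the value at $|\bm k|=m$, the DIS bound moves from 0.29 to 0.52 without any use of $B$.

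The state that attains 29\% contains D and F waves, and the usual nonrelativistic ansatz needs considerably more. An S-wave three-quark state has $\Delta\Sigma\equiv\Delta u+\Delta d+\Delta s=1$. A P-wave five-quark state has $\Delta\Sigma=-1/3$ or $5/3$, for total quark spin $1/2$ or $3/2$. Hence $P\ge\frac34(1-\Delta\Sigma)=0.50$ in that ansatz, in line with the upper end of the range in Ref.~\cite{Wang}.

\medskip
{\bf B. Range of validity}

These are exact statements about constituent models, and they are not theorems of QCD. Property (i) need not hold in a light-front field theory, where transverse rotations mix Fock sectors. Property (iii) leaves out pair-creating and mesonic terms of a rest-frame axial current. The states constructed above establish how low $P$ can be, and are not proposed as eigenstates of a realistic Hamiltonian.

The moments used here are scale independent at leading order, which is what allows the comparison with a model. Higher orders and the axial anomaly can shift $\Delta d$ and $\Delta s$ by a common amount $\delta$. This changes the bounds (\ref{resA}) and (\ref{resC}) by up to $9|\delta|/2$, but leaves (\ref{resB}) unchanged. The antiquark moments of Ref.~\cite{JAM} cover $x>0.01$, and we have used them as full moments. A positive asymmetry at smaller $x$ would raise the bounds.

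If components with $n\ge2$ pairs are present, $P=\langle n\rangle$ is no longer a probability. The total multiquark probability is then at least $P-\frac12\langle n(n-1)\rangle$, because $n-\frac12n(n-1)\le1$ for every positive integer $n$.

\section{Summary and prospects}

The smallest penta-quark component compatible with the sea flavor asymmetry and the quark spins is given in closed form by Eq.~(\ref{resA}). It is 29\% for the DIS values and 22\% for the lattice values. The estimate of Ref.~\cite{Zou} is thus close to the lowest value that any constituent wave function allows. With the polarized sea included, the minimum for the central experimental values lies between 47\% and 52\%.

The errors are still too large to exclude 30\%, but the bounds show which measurements would decide the question. Taken separately, the present $\Delta\bar u$ and $\Delta\bar d$ give $N\ge0.58(31)$ through Eq.~(\ref{t0}), with the error dominated by $\Delta\bar d$. Antiquark helicities from the EIC and EicC, together with more precise lattice values of $\Delta d$ and $\Delta s$, can therefore test whether the three-quark component is even the larger part of the proton in these models.

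\end{document}
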